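\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Me}{\mathcal M}
\newcommand{\Null}{\mathcal N}
\newcommand{\Kb}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\baire}{\omega^\omega}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\mfc}{\mathfrak c}
\newcommand{\mfd}{\mathfrak d}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

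\begin{document}

\title[Higher Dimensional Bounding Numbers]{Higher Dimensional Bounding Numbers for Sets of Functions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle and Switzer proved that, with at most one exception, the higher dimensional Cicho\'n diagrams contain all $\ZFC$ inequalities among the nine bounding numbers for functions $f:\baire\to\baire$, and that each of these numbers can be less than the continuum. We give a short proof in which forcing enters only through textbook facts. A pigeonhole argument in $\ZFC$ takes the place of their lemma on product forcing, and it also yields the exceptional inequality. We include brief proofs of their theorems on $\CH$ and the dominating numbers.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sw} Switzer lifted three classical relations on the reals to functions on the reals, comparing two functions pointwise outside a small set. Brendle and Switzer \cite{BS} computed the resulting bounding numbers in a series of forcing extensions, and read off from their computations which inequalities are independent of $\ZFC$. Here we reach that conclusion directly. We first fix notation.

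If $y\mathrel{R}z$ we say that $z$ \emph{bounds} $y$. The cardinal $\mfb(R)$ is the least size of a set with no common bound, and $\mfd(R)$ is the least size of a set containing a bound for every $y$. For $y,z\in\baire$ we write $y\leq^*z$, respectively $y\neq^*z$, if $y(n)\leq z(n)$, respectively $y(n)\neq z(n)$, for almost all $n$. A \emph{slalom} is a sequence $s$ of sets $s(n)\subseteq\omega$ with $|s(n)|\leq n$, and $y\in^*s$ means that $y(n)\in s(n)$ for almost all $n$.

The ideals $\Kb$, $\Me$ and $\Null$ consist of the $\leq^*$-bounded, the meager and the null subsets of $\baire$. For measure we identify $\baire$ with the irrationals in $(0,1)$. Below, $R$ and $S$ range over $\in^*,\leq^*,\neq^*$, and $\I$ and $\J$ range over $\Kb,\Me,\Null$.

\begin{definition}
For functions $f,g$ with domain $\baire$, the \emph{exceptional set} of $f$ with respect to $g$ is $\{x\mid\neg(f(x)\mathrel{R}g(x))\}$. We write $f\mathrel{R_\I}g$ if this set belongs to $\I$. The values of $f$ lie in $\baire$, and so do those of $g$, except that they are slaloms when $R$ is $\in^*$.
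\end{definition}

We use the inequalities of Cicho\'n's diagram and the following classical equalities without further comment (see \cite[Sections 2 and 5]{Bl}):
\begin{gather*}
\mfb(\in^*)=\add(\Null),\qquad \mfb(\leq^*)=\mfb,\qquad \mfb(\neq^*)=\non(\Me),\\
\add(\Kb)=\non(\Kb)=\mfb,\qquad \cov(\Kb)=\cof(\Kb)=\mfd.
\end{gather*}

Abbreviate $\mfb(\in^*_\Kb),\mfb(\leq^*_\Kb),\mfb(\neq^*_\Kb)$ by $K_1,K_2,K_3$, and define $M_i$ and $N_i$ likewise from $\Me$ and $\Null$. Figure \ref{fig} shows the part of Switzer's diagrams that concerns these cardinals. The horizontal arrows hold because $\Kb\subseteq\Me$. The vertical ones hold because $y\in^*s$ implies $y\leq^*\langle\max s(n)\mid n<\omega\rangle$, and $y\leq^*z$ implies $y\neq^*z+1$.

\begin{figure}[ht]
\[
\begin{array}{ccccc}
K_3&\to&M_3&\qquad\quad&N_3\\
\uparrow&&\uparrow&&\uparrow\\
K_2&\to&M_2&&N_2\\
\uparrow&&\uparrow&&\uparrow\\
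K_1&\to&M_1&&N_1
\end{array}
\]
\caption{The Nine Bounding Numbers ($\to$ means $\leq$)}
\label{fig}
\end{figure}

\begin{maintheorem}\label{main}
\leavevmode
\begin{enumerate}
\item If an inequality $\mfb(R_\I)\leq\mfb(S_\J)$ does not follow from Figure \ref{fig} and is not $K_1\leq N_3$, then it is consistently false.
\item It is consistent that all nine bounding numbers are less than $\mfc$.
\item $\ZFC$ proves $K_1\leq N_3$.
\end{enumerate}
\end{maintheorem}

Items 1 and 2 are Main Theorem 1.1 of \cite{BS}, and item 3 answers Question 1 there. All numbering and comparisons refer to the July 2021 version of \cite{BS}. The abstract of the journal version speaks of ``one exception'' without qualification, which suggests that the question was settled there. We have not consulted that text, and we claim no priority for item 3 or for the lemma behind it.

The proof is simpler than that of \cite{BS} in two respects. First, it needs no exact values. Corollary \ref{criterion} says precisely when $\mfb(R_\I)=\aleph_1$, and this criterion, a counting bound and a Sierpi\'nski set account for every separation. Thus we avoid the analysis of names and supports carried out in \cite{BS} for the Cohen, Hechler, eventually different and dual random models. Second, item 2 requires a new upper bound for $N_3$, since the general bound $2^{\non(\I)}$ is never below $\mfc$. In \cite[Lemma 4.1]{BS} this bound comes from a diagonalization against names in a product forcing. Here it comes from a few lines in $\ZFC$, Lemma \ref{ulam}, which serve for item 3 as well. The elementary Lemmas \ref{lower}, \ref{upper} and \ref{partition}, and the choice of models up to small changes, come from \cite{Sw} and \cite{BS}. We reprove all three lemmas.

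Section 2 contains the $\ZFC$ arguments, and Section 3 completes the proof of Main Theorem \ref{main}. Section 4, on which nothing earlier depends, proves the other three main theorems of \cite{BS}. Section 5 has some closing remarks.

\section{Bounding Numbers in $\ZFC$}

We start with lower bounds. Recall that a \emph{Sierpi\'nski set} is an uncountable set of reals that meets each null set in a countable set. The next proof is that of \cite[Lemma 3.5]{BS}, together with Rothberger's translation argument \cite{Ro}.

\begin{lemma}\label{lower}
\leavevmode
\begin{enumerate}
\item $\mfb(R_\I)\geq\mfb(R)$.
\item If $\add(\I)=\cov(\I)=\lambda\leq\mfb(R)$, then $\mfb(R_\I)>\lambda$.
\item If there is a Sierpi\'nski set of size $\lambda$, then $\mfb(R_\Me)>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A_\alpha\in\I$ for $\alpha<\lambda$, and that each $x$ lies outside $A_\alpha$ for fewer than $\mfb(R)$ many $\alpha$. Given functions $f_\alpha$ for $\alpha<\lambda$, let $g(x)$ bound $\{f_\alpha(x)\mid x\notin A_\alpha\}$. The exceptional set of $f_\alpha$ is contained in $A_\alpha$. Hence $\mfb(R_\I)>\lambda$.

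For item 1 take any $\lambda<\mfb(R)$ and $A_\alpha=\emptyset$. For item 2 take an increasing sequence of sets in $\I$ with union $\baire$. For item 3 list the Sierpi\'nski set as $\{r_\alpha\mid\alpha<\lambda\}$, fix a comeager null set $G\subseteq\mathbb R$, and let $A_\alpha=\{x\mid x-r_\alpha\notin G\}$. These sets are meager, and $x\notin A_\alpha$ only for the countably many $\alpha$ with $r_\alpha\in x-G$.
\end{proof}

The following upper bounds are \cite[Lemma 3.2]{BS} and \cite[Proposition 3.1]{Sw}.

\begin{lemma}\label{upper}
\leavevmode
\begin{enumerate}
\item If $\mfb(R)<\cov(\I)$, then $\mfb(R_\I)=\mfb(R)$.
\item $\mfb(R_\I)\leq 2^{\non(\I)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1 let $U$ be an $R$-unbounded set of size $\mfb(R)$. If $g$ bounded all constant functions with values in $U$, then some $x$ would avoid all their exceptional sets, and $g(x)$ would bound $U$.

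For item 2 take $Y\notin\I$ of size $\non(\I)$. There are $\mfc^{|Y|}=2^{|Y|}$ functions that vanish outside $Y$. For any $g$, one of them escapes $g$ at every point of $Y$.
\end{proof}

\begin{corollary}\label{criterion}
$\mfb(R_\I)=\aleph_1$ if $\mfb(R)=\aleph_1<\cov(\I)$, and $\mfb(R_\I)>\aleph_1$ otherwise.
\end{corollary}

\begin{proof}
The first assertion is Lemma \ref{upper}(1). For the second, use Lemma \ref{lower}(1) if $\mfb(R)>\aleph_1$, and Lemma \ref{lower}(2) if $\cov(\I)=\aleph_1$.
\end{proof}

One more upper bound is needed. It starts from a Bernstein type construction, which \cite[Theorem 5.1]{BS} applies to the dominating numbers.

\begin{lemma}\label{partition}
There is a partition $\langle X_\beta\mid\beta<\mfc\rangle$ of $\baire$ with no $X_\beta$ in $\I$.
\end{lemma}

\begin{proof}
The Borel members of $\I$ form a base of size $\mfc$, and the complement of each has size $\mfc$. By a recursion of length $\mfc$, choose pairwise distinct points $x_{A,\beta}\notin A$ for Borel $A\in\I$ and $\beta<\mfc$. Put $x_{A,\beta}$ into $X_\beta$, and put all unused points into $X_0$.
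\end{proof}

Let $\kappa$ be regular. As in \cite{BS}, a sequence $\langle y_\xi\mid\xi<\kappa\rangle$ is \emph{eventually $R$-unbounded} if every $z$ bounds $y_\xi$ for fewer than $\kappa$ many $\xi$. There are two examples to keep in mind.

If $\mfb=\mfd=\kappa$, then there is a scale of length $\kappa$, that is, a $\leq^*$-increasing dominating sequence. It is eventually $\leq^*$-unbounded.

If $\cof(\Me)=\aleph_1$, list a base of $\Me$ as $\langle B_\xi\mid\xi<\omega_1\rangle$ and pick $y_\xi\notin\bigcup_{\eta\leq\xi}B_\eta$. Each set $\{y\mid y\mathrel{R}z\}$ is meager, so this \emph{Luzin sequence} is eventually $R$-unbounded for all three relations.

The next lemma spreads such a sequence over the partition by means of the injections used in Ulam's matrix \cite{Ul}.

\begin{lemma}\label{ulam}
Suppose that $\cof(\I)\leq\kappa<\mfc$ and that $\langle y_\xi\mid\xi<\kappa\rangle$ is eventually $R$-unbounded. Then $\mfb(R_\I)\leq\kappa^+$.
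\end{lemma}

\begin{proof}
Take the sets $X_\beta$ from Lemma \ref{partition}, and for $\beta<\kappa^+$ fix an injection $e_\beta:\beta\to\kappa$. For $\alpha<\kappa^+$ define
\[
f_\alpha(x)=y_{e_\beta(\alpha)}\quad\text{if }x\in X_\beta\text{ and }\alpha<\beta<\kappa^+,
\]
and let $f_\alpha(x)=y_0$ elsewhere. Suppose that $g$ is an $R_\I$-bound for all the $f_\alpha$. Since $\cof(\I)\leq\kappa$, a single $A\in\I$ contains the exceptional set of $f_\alpha$ for all $\alpha$ in some set $W$ of size $\kappa$. Choose $\beta<\kappa^+$ with $W\subseteq\beta$, and choose $x\in X_\beta\setminus A$. Then $g(x)$ bounds $y_\xi$ for each of the $\kappa$ many $\xi\in e_\beta[W]$, a contradiction.
\end{proof}

\begin{corollary}\label{small}
If $\cof(\Null)=\aleph_1<\mfc$, then all nine bounding numbers equal $\aleph_2$.
\end{corollary}

\begin{proof}
Here $\cov(\I)=\cof(\I)=\aleph_1$ for all three ideals. Corollary \ref{criterion} gives the lower bound. Lemma \ref{ulam}, applied to a Luzin sequence, gives the upper bound.
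\end{proof}

The same lemma leads to the exceptional inequality.

\begin{theorem}\label{exception}
$K_1\leq N_3$.
\end{theorem}

\begin{proof}
Let $\kappa=\add(\Null)$, so that $\kappa\leq\non(\Me)\leq N_3$. If $\kappa<\mfd$, then $K_1=\kappa$ by Lemma \ref{upper}(1). We may therefore assume that $\kappa=\mfb=\mfd$ and fix a scale $\langle y_\xi\mid\xi<\kappa\rangle$. If $\kappa<\non(\Me)$, then Lemma \ref{ulam} gives
\[
K_1\leq K_2\leq\kappa^+\leq\non(\Me)\leq N_3.
\]

In the remaining case $\cov(\Null)\leq\non(\Me)=\kappa$, so we can partition $\baire$ into null sets $Z_\xi$ for $\xi<\kappa$. For $x\in Z_\xi$ let $h(x)\in\baire$ have $x$ on its even coordinates and $y_\xi$ on its odd coordinates. Then $h$ is injective. If $A\in\Kb$, then $h^{-1}[A]$ meets fewer than $\kappa$ of the $Z_\xi$ and hence is null. Given fewer than $K_1$ functions $f$, write each as $f'\circ h$, and let $g$ be an $\in^*_\Kb$-bound for all the $f'$. Then $g\circ h$ is an $\in^*_\Null$-bound for all the $f$. Thus $K_1\leq N_1\leq N_3$.
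\end{proof}

\section{Consistency Results for the Bounding Numbers}

These are all the facts about forcing that Main Theorem \ref{main} requires. They can be found in \cite[Chapters 3 and 7]{BJ}; see also \cite[Section 11]{Bl}.

\begin{fact}\label{models}
\leavevmode
\begin{enumerate}
\item Over a model of $\GCH$, the finite support iterations of length $\omega_2$ of the following forcings give $2^{\aleph_1}=\aleph_2$ and the values shown.
\[
\begin{array}{ll}
\text{Cohen:}&\non(\Me)=\aleph_1,\quad\cov(\Me)=\aleph_2.\\
\text{Hechler:}&\add(\Null)=\aleph_1,\quad\mfb=\cov(\Me)=\aleph_2.\\
\text{Eventually different:}&\mfb=\aleph_1,\quad\non(\Me)=\cov(\Me)=\aleph_2.
\end{array}
\]
\item The measure algebra adding $\lambda\geq\aleph_1$ random reals is ccc, has size $\lambda^{\aleph_0}$, and preserves scales. The random reals form a Sierpi\'nski set of size $\lambda$.
\item Amoeba forcing is ccc, and it makes the union of all Borel null sets coded in the ground model null.
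\end{enumerate}
\end{fact}

\subsection{The Cohen, Hechler and Eventually Different Models}

\begin{proposition}\label{three}
We have $M_3<N_1$ in the Cohen model, $M_1<K_2$ in the Hechler model, and $M_2<K_3$ in the eventually different model.
\end{proposition}

\begin{proof}
Apply Corollary \ref{criterion}. In each model $\cov(\Me)=\aleph_2$, so the cardinal on the left is $\aleph_1$. The cardinal on the right is larger because, respectively, $\cov(\Null)\leq\non(\Me)=\aleph_1$, $\mfb>\aleph_1$, and $\non(\Me)>\aleph_1$.
\end{proof}

\subsection{The Random and Dual Random Models}

Add $\aleph_2$ random reals either to a model of $\GCH$ or to the Hechler model. We call the results the \emph{random model} and the \emph{dual random model}. In both, $2^{\aleph_1}=\aleph_2$ and there is a Sierpi\'nski set of size $\aleph_2$. In the first $\mfb=\mfd=\aleph_1$, and in the second $\mfb=\mfd=\aleph_2$. We use nothing else about them.

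\begin{proposition}\label{two}
In both models $N_1=\aleph_1<N_3=\aleph_2<M_1$. In the random model $N_2=\aleph_1<K_1=K_3=\aleph_2$. In the dual random model $N_2=\aleph_2<K_2$.
\end{proposition}

\begin{proof}
No uncountable subset of the Sierpi\'nski set is null, and $\aleph_1$ null sets cannot cover it. Hence $\add(\Null)=\non(\Null)=\aleph_1$ and $\cov(\Null)=\non(\Me)=\aleph_2$. Corollary \ref{criterion} gives $N_1=\aleph_1<N_3$, Lemma \ref{upper}(2) gives $N_3\leq\aleph_2$, and Lemma \ref{lower}(3) gives $M_1>\aleph_2$.

If $\mfb=\mfd=\aleph_1$, then Corollary \ref{criterion} gives $N_2=\aleph_1<K_1$, and Lemma \ref{upper}(2) gives $K_3\leq\aleph_2$. If $\mfb=\mfd=\aleph_2$, then items 1 and 2 of Lemma \ref{lower} give $N_2\geq\aleph_2$ and $K_2>\aleph_2$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main}}

For item 1, let $i,j\in\{1,2,3\}$ be the levels of $R$ and $S$ in Figure \ref{fig}. The figure yields $\mfb(R_\I)\leq\mfb(S_\J)$ exactly when $i\leq j$ and either $\I=\J$ or $(\I,\J)=(\Kb,\Me)$. In the table below, the first four rows cover the case where the condition on the ideals fails, apart from $K_1\leq N_3$. The last four cover the case where it holds and $i>j$.
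\[
\begin{array}{c|c|c|c|l}
\I&\J&\text{levels}&\text{separation}&\text{model}\\ \hline
\Null&\Kb,\Me&\text{any}&N_1>M_3&\text{Cohen}\\
\Me&\Kb,\Null&\text{any}&M_1>K_3,N_3&\text{random}\\
\Kb&\Null&j\leq2&K_1>N_2&\text{random}\\
\Kb&\Null&i\geq2&K_2>N_3&\text{dual random}\\ \hline
\Kb,\Me&\Kb,\Me&i=2>j&K_2>M_1&\text{Hechler}\\
\Kb,\Me&\Kb,\Me&i=3>j&K_3>M_2&\text{eventually different}\\
\Null&\Null&i=2>j&N_2>N_1&\text{dual random}\\
\Null&\Null&i=3>j&N_3>N_2&\text{random}
\end{array}
\]
Each separation holds by Proposition \ref{three} or \ref{two}. By Figure \ref{fig}, it implies $\mfb(R_\I)>\mfb(S_\J)$ in all the cases of its row.

For item 2, start with $\mfc\geq\aleph_3$ and iterate amoeba forcing $\omega_1$ times with finite support. Each Borel code appears at an intermediate stage, so the null sets added along the way form a base of $\Null$. Thus $\cof(\Null)=\aleph_1$ and $\mfc\geq\aleph_3$, and Corollary \ref{small} applies.

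Item 3 is Theorem \ref{exception}.\qed

\section{The $\CH$ Case and the Dominating Numbers}

We now prove Main Theorems 1.4, 1.2 and 1.3 of \cite{BS}, in that order. The first proof is essentially theirs. Write $R_{\{\emptyset\}}$ for the relation that allows no exceptional points.

\begin{theorem}\label{collapse}
$\mfd(R_\I)=\mfd(R_{\{\emptyset\}})>\mfc$. In particular, $\mfd(R_\I)$ does not depend on $\I$.
\end{theorem}

\begin{proof}
Given functions $g_x$ for $x\in\baire$, choose $f(x)$ not bounded by $g_x(x)$. This shows $\mfd(R_{\{\emptyset\}})>\mfc$. Clearly $\mfd(R_\I)\leq\mfd(R_{\{\emptyset\}})$.

Conversely, let $D$ be $R_\I$-dominating, and take the points $x_{A,\beta}$ from the proof of Lemma \ref{partition}. Given $f:\mfc\to\baire$, some $g\in D$ bounds, outside a Borel set $A\in\I$, the function whose value on $X_\beta$ is $f(\beta)$. Then $f(\beta)\mathrel{R}g(x_{A,\beta})$ for every $\beta$. So the functions $\beta\mapsto g(x_{A,\beta})$ dominate everywhere, and $\mfc<\mfd(R_{\{\emptyset\}})\leq|D|\cdot\mfc$. Hence $\mfd(R_{\{\emptyset\}})\leq|D|$.
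\end{proof}

For the other two we use Tukey connections (see \cite[Section 4]{Bl}). For relations $P$ and $Q$, write $P\preceq Q$ if there are maps $\varphi,\psi$ such that $\varphi(y)\mathrel{Q}z$ implies $y\mathrel{P}\psi(z)$. In that case $\mfb(P)\geq\mfb(Q)$ and $\mfd(P)\leq\mfd(Q)$. Applying the maps pointwise gives $P_\I\preceq Q_\I$, and similarly for $\{\emptyset\}$. Regard a regular cardinal $\kappa$ as the relation $(\kappa,\leq)$. The following observations underlie \cite[Lemma 5.6]{BS}.

\begin{enumerate}
\item[(a)] An eventually $R$-unbounded sequence of length $\kappa$ gives $\kappa\preceq R$. Take $\varphi(\xi)=y_\xi$ and $\psi(z)=\sup\{\xi\mid y_\xi\mathrel{R}z\}$.
\item[(b)] If each $y$ is bounded by all terms of $\langle z_\xi\mid\xi<\kappa\rangle$ from some index $\varphi(y)$ on, then $\psi(\xi)=z_\xi$ gives $R\preceq\kappa$. A scale is such a sequence for $\leq^*$. If $\mfb(R)=\mfc=\kappa$, we obtain one by enumerating $\baire$ and bounding its initial segments.
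\end{enumerate}

Let $\mfb_{\aleph_1}$ and $\mfd_{\aleph_1}$ be the two cardinals of the relation $E$ of domination modulo countable sets on $\omega_1^{\omega_1}$. Unlike the proof in \cite{BS}, the next one needs no theorem about eventually different functions on $\omega_1$.

\begin{theorem}
Under $\CH$, $\mfb(R_\I)=\mfb_{\aleph_1}$ and $\mfd(R_\I)=\mfd_{\aleph_1}$.
\end{theorem}

\begin{proof}
By (a), applied to a Luzin sequence, and by (b), we have $\omega_1\preceq R\preceq\omega_1$. So it suffices to show $E\preceq(\omega_1)_\I\preceq E$. The second connection comes from identifying $\baire$ with $\omega_1$, since countable sets lie in $\I$. For the first, diagonalize against a base of $\I$ to get a set $L$ of size $\aleph_1$ that meets each member of $\I$ in a countable set. Identify $L$ with $\omega_1$, let $\varphi$ extend functions on $L$ by zero, and let $\psi$ restrict functions to $L$.
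\end{proof}

The last model is that of \cite[Lemma 6.7]{BS}. A Sierpi\'nski set replaces the density argument used there for $\in^*$.

\begin{theorem}
It is consistent that $\mfd(\neq^*_\I)<\mfd(\leq^*_\I)<\mfd(\in^*_\I)$ for all $\I$.
\end{theorem}

\begin{proof}
Over a model of $\GCH$, add $\aleph_5$ Cohen subsets of $\omega_2$, then $\aleph_6$ Cohen subsets of $\omega_1$. Next iterate Hechler forcing $\omega_2$ times with finite support, and finally add $\aleph_3$ random reals. Cardinals are preserved. The first step is $\aleph_3$-cc, the second is $\aleph_2$-cc, and the rest is ccc. In the end there are a scale of length $\omega_2$ and a Sierpi\'nski set of size $\aleph_3=\mfc$. In particular $\mfb(\neq^*)=\mfc$.

For $n=1,2,3$ let $\delta_n$ be the cofinality of the set of functions $\omega_3\to\omega_n$ under the pointwise order. An $\aleph_n$-cc forcing that preserves cardinals does not change $\delta_n$, since each name for such a function is forced to lie below a ground model function. In the ground model $\delta_3\leq\aleph_4$. After the first step $\aleph_5=\mfd_{\aleph_2}\leq\delta_2\leq2^{\aleph_3}=\aleph_5$, and after the second $\delta_1\geq\mfd_{\aleph_1}=\aleph_6$. These are the usual values in generalized Cohen extensions (see \cite{CS}). So $\delta_3<\delta_2<\delta_1$ in the final model.

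By (a) and (b) we have $(\neq^*)\preceq\omega_3$ and $\omega_2\preceq(\leq^*)\preceq\omega_2$. For $r\in(0,1)$ put $y_r(n)=\lfloor2^nr\rfloor$. If $s$ is a slalom, then $\{r\mid y_r(n)\in s(n)\}$ has measure at most $n2^{-n}$, so $\{r\mid y_r\in^*s\}$ is null. Letting $r$ run through $\aleph_1$ points of the Sierpi\'nski set, we get $\omega_1\preceq(\in^*)$ from (a). Theorem \ref{collapse} now gives
\[
\mfd(\neq^*_\I)\leq\delta_3<\delta_2=\mfd(\leq^*_\I)<\delta_1\leq\mfd(\in^*_\I).\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

The computations in \cite[Section 4]{BS} contain more than the classification of inequalities. They give exact values in many models, often with an arbitrary regular continuum, and we have not reproved these. Our bounds also do not settle Question 2 of \cite{BS}, which asks for the value of $M_1$ in the Laver model. There $\cov(\Me)=\aleph_1$, so Corollary \ref{criterion} gives $M_1\geq\aleph_2$. But $\non(\Me)=\cof(\Me)=\mfc$, so neither Lemma \ref{upper} nor Lemma \ref{ulam} gives a matching upper bound.

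\begin{thebibliography}{9}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} J. Brendle and C. B. Switzer, \emph{Higher dimensional cardinal characteristics for sets of functions II}, arXiv:2107.05947, July 2021. Journal version: J. Symb. Log. 88 (2023), 1421--1442.

\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic 75 (1995), 251--268.

\bibitem{Ro} F. Rothberger, \emph{Eine \"Aquivalenz zwischen der Kontinuumhypothese und der Existenz der Lusinschen und Sierpi\'nskischen Mengen}, Fund. Math. 30 (1938), 215--217.

\bibitem{Sw} C. B. Switzer, \emph{Higher dimensional cardinal characteristics for sets of functions}, Ann. Pure Appl. Logic 173 (2022), no. 1; arXiv:1909.07458.

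\bibitem{Ul} S. Ulam, \emph{Zur Masstheorie in der allgemeinen Mengenlehre}, Fund. Math. 16 (1930), 140--150.

\end{thebibliography}

\end{document}
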